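\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\one{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of fractional completion for sparse Sudoku}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dukes and Nimegeers showed, with computer assistance, that an $\epsilon$-dense partial Sudoku with large rectangular boxes has a fractional completion when $\epsilon<1/101$. We give a short proof by hand, valid for $\epsilon\le 1/30$ and boxes of any size. The completion is read off from a fixed point of an affine map, built by inclusion--exclusion from four commuting averaging operators.
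\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $[n]=\{1,\dots,n\}$. A \emph{partial latin square} of order $n$ is a set $S\subseteq[n]^3$ in which no two triples agree in more than one coordinate. We read $(i,j,k)\in S$ as saying that the cell in row $i$ and column $j$ is filled with symbol $k$. If all $n^2$ cells are filled, then $S$ is a \emph{latin square}. A latin square containing $S$ is a \emph{completion} of $S$.

A conjecture of Daykin and H\"aggkvist \cite{DH} asserts that $S$ has a completion whenever no row, column or symbol occurs in more than $n/4$ of its triples. For large $n$, a theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} allows the problem to be attacked through a fractional relaxation. By this route, Bowditch and Dukes \cite{BD} proved the statement with about $1/25$ in place of $1/4$. The constant has since been raised to about $2/25$ by Yu and Feng \cite{YF}, to about $1/5$ by He and Cheng \cite{HC}, and to $0.231$ by Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}. These results do not cover the additional constraints of Sudoku, which we describe next.

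Let $n=hw$ with $h,w\ge2$. Split the rows into $w$ \emph{bundles} of $h$ consecutive rows, and the columns into $h$ bundles of $w$ consecutive columns. A row bundle and a column bundle meet in an $h\times w$ \emph{box}. A \emph{partial Sudoku} of type $(h,w)$ is a partial latin square $S$ of order $n$ with no symbol repeated in a box. A \emph{fractional completion} of $S$ is a function $f:[n]^3\to[0,1]$ which equals $1$ on $S$ and satisfies
\begin{equation}
\label{eq:sums}
\sum_{k'} f(i,j,k')=\sum_{j'} f(i,j',k)=\sum_{i'} f(i',j,k)=\sum_{(i',j')\in b} f(i',j',k)=1
\end{equation}
for all $i,j,k\in[n]$ and all boxes $b$. Following Dukes and Nimegeers \cite{DN}, we call $S$ \emph{$\epsilon$-dense} if
\begin{itemize}
\item no row, column or box contains more than $\epsilon n$ filled cells; and
\item no symbol appears more than $\epsilon h$ times in a row bundle, or more than $\epsilon w$ times in a column bundle.
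\end{itemize}

The main theorem of \cite{DN} states that, for $\epsilon<1/101$ and sufficiently large $h$ and $w$, every $\epsilon$-dense partial Sudoku of type $(h,w)$ has a fractional completion. The proof there, which is the only one we know of, places a $4n^2\times4n^2$ matrix in the algebra of a coherent configuration with $69$ relations. It then determines the eigenspaces, and estimates a generalized inverse and a kernel projector by computer algebra. We prove the following stronger statement without any of these steps.

\begin{thm}
\label{thm:main}
Let $\epsilon\le1/30$. For all $h,w\ge2$, every $\epsilon$-dense partial Sudoku of type $(h,w)$ has a fractional completion.
\end{thm}

As in \cite{BD,DN}, we view a sparse puzzle as a perturbation of the empty one. The simplification comes from working with functions on triples, rather than on constraints. There, errors in the four families of sums \eqref{eq:sums} can be repaired simultaneously by an explicit signed sum of eleven averages. The underlying calculus of commuting averaging operators is standard in the analysis of variance; see Tjur \cite{Tjur}. Obtaining a fractional decomposition by repeated correction is also a known idea, used for instance by Kwan, Sah, Sawhney and Simkin \cite{KSSS}.

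Section~\ref{sec:setup} counts unavailable triples and introduces the averaging operators. Section~\ref{sec:fixed} gives the fixed point argument and proves Theorem~\ref{thm:main}. These two sections are self-contained. Section~\ref{sec:remarks} collects some variations, none of which is needed for the proof.

\section{Lines and averages}
\label{sec:setup}

\subsection{Available triples}

Put $X=[n]^3$. Each sum in \eqref{eq:sums} runs over a set of $n$ triples, which we call a \emph{line}. Thus there are cell lines, row-symbol lines, column-symbol lines and box-symbol lines, and the lines of each type partition $X$.

A partial Sudoku $S$ meets each line at most once. Call a line \emph{closed} if it meets $S$, and \emph{open} otherwise. Let $U$ be the union of the closed lines, so that $S\subseteq U$. The triples in $U$ are \emph{unavailable}. We say that $S$ has the \emph{$(1-\delta)$-availability property} if every open line contains at most $\delta n$ unavailable triples. This notion and the next lemma come from \cite[Section 2.1]{DN}; we include the count for completeness.

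\begin{lemma}
\label{lem:count}
An $\epsilon$-dense partial Sudoku has the $(1-3\epsilon)$-availability property.
\end{lemma}

\begin{proof}
A triple on an open line is unavailable only if one of the other three lines through it is closed. We check that each of these three types accounts for at most $\epsilon n$ triples. Note that each symbol appears at most $w\cdot\epsilon h=\epsilon n$ times in total.

For a cell line, the row, the column and the box of the cell each contain at most $\epsilon n$ symbols.

For the line of row $i$ and symbol $k$, at most $\epsilon n$ cells of the row are filled, and at most $\epsilon n$ lie in a column containing $k$. At most $\epsilon h$ of the boxes meeting row $i$ contain $k$, and each has $w$ cells in that row. Column-symbol lines are symmetric.

For the line of box $b$ and symbol $k$, at most $\epsilon n$ cells of $b$ are filled. At most $\epsilon h$ of the rows meeting $b$ contain $k$, each having $w$ cells in $b$. At most $\epsilon w$ of the columns meeting $b$ contain $k$, each having $h$ cells in $b$.
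\end{proof}

\subsection{The averaging operators}

For $z:X\to\R$, let $(Az)(x)$ be the mean of $z$ on the cell line through $x$. Define $Rz$, $Cz$ and $Bz$ in the same way from the row-symbol, column-symbol and box-symbol lines.

Specify a row by its bundle $p\in[w]$ and its position $r\in[h]$ in that bundle. Likewise, specify a column by its bundle $q\in[h]$ and its position $c\in[w]$. Then $X$ is a product set with coordinates $(p,r,q,c,k)$, and the operators $A$, $R$, $C$, $B$ average out the sets of coordinates
\[
\{k\},\qquad\{q,c\},\qquad\{p,r\},\qquad\{r,c\},
\]
respectively. A product of these operators averages out the union of the corresponding sets. Hence they are commuting idempotents, and $RCB=RC$. Define
\begin{equation}
\label{eq:Pi}
\Pi=I-(I-A)(I-R)(I-C)(I-B).
\end{equation}
Since $RCB=RC$, the last three factors multiply to $I-R-C-B+RB+CB$, and so
\begin{equation}
\label{eq:expand}
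\Pi=(A+R+C+B+ARB+ACB)-(AR+AC+AB+RB+CB).
\end{equation}

\begin{lemma}
\label{lem:Pi}
Let $z:X\to\R$, and suppose that the mean of $z$ on every line lies in $[0,\mu]$. Then
\begin{enumerate}
\item[(a)] $\Pi z$ and $z$ have the same mean on every line;
\item[(b)] $\Pi z\ge-5\mu$ everywhere; and
\item[(c)] $\Pi z\le5\mu$ at each triple of any line on which $z$ has mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be one of $A,R,C,B$. The factors in \eqref{eq:Pi} commute and $P(I-P)=0$, so $P\Pi=P$. This is (a).

By hypothesis $Pz$ takes values in $[0,\mu]$, and further averaging preserves this range. So each of the eleven products in \eqref{eq:expand} sends $z$ to a function with values in $[0,\mu]$. Five of them are subtracted, which gives (b). Six are added, but at a triple as in (c) one of $Az,Rz,Cz,Bz$ vanishes, leaving at most five.
\end{proof}

\section{A fixed point argument}
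\label{sec:fixed}

\subsection{Affine maps}

We need only the easy affine case of Brouwer's theorem. The proof is the classical one of Markov and Kakutani.

\begin{lemma}
\label{lem:fixed}
An affine map $\Phi$ from a nonempty compact convex set $\cK\subset\R^N$ to itself has a fixed point.
\end{lemma}

\begin{proof}
Take $v\in\cK$ and put $v_m=\frac1m\sum_{t=0}^{m-1}\Phi^t(v)\in\cK$. Then $\Phi(v_m)-v_m=(\Phi^m(v)-v)/m\to0$, so any limit point of $(v_m)$ is fixed.
\end{proof}

\subsection{Proof of the main result}

Write $\one_Y$ for the indicator function of $Y\subseteq X$. We scale weights by $n$, so that the empty puzzle is solved by the constant function $1$. The plan is to subtract some weight $v$ from the unavailable triples, add weight $n$ to each triple of $S$, and repair the line means using $\Pi$. The repair itself changes the weights on $U$, so $v$ must be chosen to anticipate it. This is a fixed point condition.

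\begin{prop}
\label{prop:avail}
Every partial Sudoku $S$ with the $(1-\frac1{10})$-availability property has a fractional completion.
\end{prop}

\begin{proof}
Let $\cK$ be the set of functions $v:X\to[0,2]$ which vanish outside $U$ and have mean $1$ on every closed line. This set is compact and convex, and it contains $\one_U$. For $v\in\cK$, put
\[
z=v-n\one_S,\qquad u=1+\Pi z,\qquad \Phi(v)=\one_U\cdot u.
\]
The map $\Phi$ is affine. We claim that it sends $\cK$ into $\cK$.

A closed line contains exactly one triple of $S$, so $z$ has mean $1-1=0$ on it. An open line contains no triple of $S$ and at most $n/10$ triples of $U$, so the mean of $z$ on it lies in $[0,\frac15]$. Thus Lemma~\ref{lem:Pi} applies with $\mu=\frac15$, and its three parts give the following:
\begin{enumerate}
\item[(a)] $u-z$ has mean $1$ on every line, and in particular $u$ has mean $1$ on every closed line;
\item[(b)] $u\ge0$ everywhere; and
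\item[(c)] $u\le2$ on every closed line, that is, on $U$.
\end{enumerate}
As $\Phi(v)$ agrees with $u$ on the closed lines and vanishes elsewhere, the claim follows.

By Lemma~\ref{lem:fixed}, we may choose $v\in\cK$ with $v=\one_U\cdot u$. For this $v$, define
\[
f=\frac{u-z}{n}=\one_S+\frac{u-v}{n}=\one_S+\one_{X\setminus U}\cdot\frac{u}{n}.
\]
By (a), the sum of $f$ on every line is $1$. By (b) we have $f\ge0$, and hence also $f\le1$. Finally, $f=1$ on $S$ because $S\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $3\epsilon\le1/10$, Lemma~\ref{lem:count} shows that Proposition~\ref{prop:avail} applies.
\end{proof}

\section{Variations and final remarks}
\label{sec:remarks}

The proof yields an algorithm. Suppose $S$ has the $(1-\delta)$-availability property with $\delta<1/10$, and let $v,v'\in\cK$. The mean of $v-v'$ is zero on closed lines, and is at most $\delta\|v-v'\|_\infty$ in absolute value on open lines. At a triple of $U$, one of the eleven terms of $\Pi(v-v')$ vanishes, so
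\[
\|\Phi(v)-\Phi(v')\|_\infty\le10\delta\,\|v-v'\|_\infty.
\]
The iterates of $\Phi$ therefore converge geometrically to the fixed point.

The operators also explain the spectrum found in \cite{DN}. If $W$ is the incidence matrix of lines against triples, then $W^\top W=n(A+R+C+B)$. A sum of four commuting projections has eigenvalues in $\{0,1,2,3,4\}$, so the eigenvalues of $WW^\top$ lie in $\{0,n,2n,3n,4n\}$. Moreover, $\Pi$ is the orthogonal projection onto the row space of $W$. Taking traces in \eqref{eq:expand} recovers the rank $4n^2-3n-(h+w)(n-1)$.

The identity $RCB=RC$ serves only to improve the constant. Commutativity alone gives the next statement, in which availability is defined as before.

\begin{prop}
\label{prop:general}
Let a finite set $X$ carry $d\ge2$ partitions into lines of size $n$, whose averaging operators $P_1,\dots,P_d$ commute. Suppose that $S\subseteq X$ meets each line at most once and has the $(1-\delta)$-availability property with $\delta=1/(2^d-2)$. Then some $f:X\to[0,1]$ equals $1$ on $S$ and has sum $1$ on every line.
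\end{prop}

\begin{proof}
The expansion of $\Pi=I-\prod_m(I-P_m)$ has $2^{d-1}$ added terms, including $P_1,\dots,P_d$, and $2^{d-1}-1$ subtracted terms. So Lemma~\ref{lem:Pi} holds with $2^{d-1}-1$ in place of $5$. The proof of Proposition~\ref{prop:avail} now applies with $\mu=2\delta=1/(2^{d-1}-1)$.
\end{proof}

For latin squares we have $d=3$ and $\delta=2\epsilon$. This gives fractional completion up to density $1/12$, well short of \cite{ABLP,HC}.

Dukes and Nimegeers suggest imposing two box patterns at once. Proposition~\ref{prop:general} handles the patterns $h\times tw$ and $th\times w$, where now $n=thw$. Indeed, index the rows lexicographically by $[w]\times[t]\times[h]$ and the columns by $[h]\times[t]\times[w]$. Each of the five operators then averages out a set of coordinates, so they commute, and $(1-\frac1{30})$-availability suffices. For general pairs of patterns, or for polyomino boxes, the operators need not commute and our argument does not apply directly.

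We have no reason to think that $1/30$ is the best constant in Theorem~\ref{thm:main}, and the method says nothing about exact completion. In that direction, Li \cite{Li} has used a decomposition theorem of Keevash to complete suitably prepared sparse Sudoku with square boxes, at a small unspecified density. It would be interesting to know whether $1/30$ also suffices for exact completion when $h$ and $w$ are large.

\end{document}
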